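\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\eop}{\hfill$\square$}
\newcommand{\dn}{{\downarrow}}

\newtheorem{propo}{PROPOSITION}[section]
\newtheorem{theorem}[propo]{THEOREM}
\newtheorem{corol}[propo]{COROLLARY}

\begin{document}

\title{A short proof of the structure theorem for\\ almost perfect restriction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones proved that the almost perfect restriction semigroups are exactly the $W$-products $W(T,Y)$, and that every restriction semigroup is covered by one of them, with corresponding results for monoids. We give a short proof from the defining identities. The covering theorem and the representation theorem turn out to be two cases of one elementary proposition about the relation $\{(a^+,a^*): a\in A\}$ attached to a subset $A$. The first arises from the principal order ideals and the second from the classes of the least monoid congruence. No use is made of the monoid of permissible sets, the Munn representation theorem or the Cornock--Gould theorem; the last of these is a by-product.
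\end{abstract}

\section{Introduction}\label{intro}

McAlister's theory \cite{McA} treats an inverse semigroup in two steps: it is covered by an $E$-unitary one, and the cover is then built from a group and a semilattice. For restriction semigroups the group is replaced by a monoid and the $E$-unitary semigroups by the proper ones. Jones \cite{J} and, independently, Kudryavtseva \cite{K} discovered that a smaller class, with a simpler structure, already supplies all the covers that are needed. Our purpose is to prove this as directly as possible.

Let $\sigma$ be the least congruence on a restriction semigroup $S$ that identifies its projections. Then $S$ is {\em proper\/} if both $a\mapsto a^+$ and $a\mapsto a^*$ are injective on each $\sigma$-class. It is {\em almost perfect\/} if, in addition, the set product of any two $\sigma$-classes is a whole $\sigma$-class. An almost perfect restriction monoid is {\em perfect\/} if every $\sigma$-class has a greatest element in the natural partial order.

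By an {\em action\/} of a monoid $T$ on a semilattice $Y$ we shall mean a family of order isomorphisms $\alpha_t:\Delta t\longrightarrow\nabla t$ between nonempty ideals of $Y$, one for each $t\in T$, such that $\alpha_1$ is the identity map on $Y$ and $\alpha_t\alpha_u=\alpha_{tu}$ as partial maps. Maps are written on the right, and $e^t$ stands for $e\alpha_t$. The associated {\em $W$-product\/} is the set
\[W(T,Y)=\{(t,e^t): t\in T,\ e\in\Delta t\}\]
with the operations
\[(t,e^t)(u,f^u)=(tu,(e^tf)^u),\qquad (t,e^t)^+=(1,e),\qquad (t,e^t)^*=(1,e^t).\]

\begin{theorem}\label{main} {\rm (Jones \cite[Theorem 1.1]{J}; proved below as Proposition~\ref{W} and Corollaries~\ref{cover} and \ref{converse})}
\begin{enumerate}[(1)]
\item Any $W(T,Y)$ is an almost perfect restriction semigroup. It is a perfect monoid when $Y$ has an identity and the action is by isomorphisms between principal ideals.
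\item Any restriction semigroup has an almost perfect cover, and any restriction monoid has a perfect monoidal cover.
\item If $S$ is almost perfect, with semilattice of projections $P$, then $S\cong W(S/\sigma,P)$. If $S$ is a perfect monoid, then $P$ has an identity and each $\sigma$-class acts as the Munn map of its greatest element, and so by an isomorphism between principal ideals.
\end{enumerate}
\end{theorem}

Part (1) follows from an embedding into a direct product. Parts (2) and (3) are both instances of Proposition~\ref{key}, in which an action is written down as a family of binary relations
\[\alpha_t=\{(a^+,a^*):a\in A_t\},\qquad A_t\subseteq S.\]
In this form there is no representative to choose and no inverse to construct, and the rule $\alpha_t\alpha_u=\alpha_{tu}$ comes from the single equation $ab=(ab^+)(a^*b)$. Taking the sets $A_t$ to be the principal order ideals, together with $P$, gives (2). Taking them to be the $\sigma$-classes gives (3).

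There are two earlier routes to the theorem. That of \cite{J} uses the restriction monoid $C(S)$ of permissible sets \cite{GS,S} and the generalized Munn representation \cite{FGG1}. The representation is extended to $C(S)$, the monoid $C(T_Y)$ of the Munn semigroup $T_Y$ is identified with the monoid of isomorphisms between ideals of $Y$, and the $W$-product is reached through an intermediate construction $S_{T,R}$ and a converse theorem for it. That of \cite{K} starts from the structure theorem of Cornock and Gould \cite{CG} for all proper restriction semigroups and singles out the partial actions that are homomorphisms. Covers are then obtained separately, by modifying a construction of Fountain, Gomes and Gould \cite{FGG}. The Cornock--Gould theorem has since been generalized to proper extensions \cite{DKK} and to Ehresmann semigroups \cite{KL}. The proof below needs none of these results.

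Several of our ingredients are nevertheless borrowed. The cover is the one found by Jones, and the embedding in Section~\ref{product} is the inverse of the isomorphism in \cite[Theorem 5.1]{J}. The families $(A_t)$ amount to the homomorphisms $T\longrightarrow C(S)$ that he uses, although we require no property of $C(S)$. The passage from $ab$ to $(ab^+)(a^*b)$ is familiar from Lawson's categorical approach \cite{L}. Kudryavtseva and Laan \cite{KL} use such matching factorizations, along with the coordinates $(a^+,a\sigma,a^*)$ and maps from a monoid into binary relations. What is contributed here is the reduction of both halves of the theory to Proposition~\ref{key}, and the direct proof of that proposition.

\section{Preliminaries}\label{prelim}

A {\em restriction semigroup\/} is a semigroup $S$ with unary operations $^+$ and $^*$ satisfying
\[
\begin{array}{lllll}
x^+x=x, & x^+y^+=y^+x^+, & (x^+y)^+=x^+y^+, & xy^+=(xy)^+x, & (x^+)^*=x^+,\\[2pt]
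xx^*=x, & x^*y^*=y^*x^*, & (xy^*)^*=x^*y^*, & x^*y=y(xy)^*, & (x^*)^+=x^*.
\end{array}
\]
Homomorphisms are to preserve all three operations. Any monoid is an example, with $x^+=x^*=1$. So is the monoid ${\cal I}_Y$ of partial bijections of a set $Y$, where $x^+$ and $x^*$ are the identity maps on the domain and range of $x$.

The {\em projections\/} $P=\{a^+:a\in S\}=\{a^*:a\in S\}$ form a semilattice, on which both unary operations are the identity. For $a,b\in S$ and $e\in P$ we have
\begin{align}
(ea)^+&=ea^+, & (ae)^*&=a^*e, \label{one}\\
(ab)^+&=(ab^+)^+, & (ab)^*&=(a^*b)^*. \label{two}
\end{align}
Here (\ref{one}) restates the third pair of identities, and (\ref{two}) follows from
\[(ab^+)^+=((ab)^+a)^+=a^+(ab)^+=(a^+ab)^+=(ab)^+\]
and its dual. The fourth pair of identities gives $Pa=aP$. This set is written $a\dn$, and the {\em natural partial order\/} is defined by: $b\leq a$ if $b\in a\dn$.

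Since $a^+a=a=aa^*$, the quotient $S/\sigma$ is a monoid whose identity is the class containing $P$. Hence $a\dn$ lies within the $\sigma$-class of $a$.

As usual, $S^1$ denotes $S$ with an identity adjoined if it has none. If $S$ has an identity, then $1=1^+1=1^+\in P$. A {\em cover\/} of $S$ is a proper restriction semigroup with a homomorphism onto $S$ that is injective on projections; it is {\em monoidal\/} if both semigroups are monoids and the identity is preserved. The {\em Munn map\/} of $m\in S$ is the map $\theta_m:e\mapsto(em)^*$ with domain $m^+\dn$. We need only its definition.

\section{The $W$-product}\label{product}

\begin{propo}\label{W}
For any action of $T$ on $Y$, $W=W(T,Y)$ is an almost perfect restriction semigroup, with projections $\{1\}\times Y$ and with $W/\sigma\cong T$. If $Y$ has an identity and every $\Delta t$ is principal, then $W$ is a perfect monoid.
\end{propo}

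{\bf Proof}. For $x=(t,e^t)\in W$, let $\bar x$ be the restriction of $\alpha_t$ to $e\dn$. Its range is $e^t\dn$. If $y=(u,f^u)$, then $\bar x\bar y$ is a restriction of $\alpha_{tu}$ with range
\[(e^t\dn\cap f\dn)\alpha_u=(e^tf)^u\dn.\]
So $xy\in W$, and $\overline{xy}=\bar x\bar y$, because a restriction of an injective map is determined by its range. Also $\overline{x^+}=\bar x^+$ and $\overline{x^*}=\bar x^*$. Thus $x\mapsto(t,\bar x)$ embeds $W$ in $T\times{\cal I}_Y$, from which it inherits associativity and the restriction identities.

The projections are the pairs $(1,f)$, $f\in Y$, and $(1,f)(t,e^t)=(t,(fe)^t)$. Hence any two elements $(t,e^t)$ and $(t,f^t)$ have the common lower bound $(t,(ef)^t)$, and so are $\sigma$-related. On the other hand, the first coordinate is a homomorphism onto $T$ that identifies the projections. The $\sigma$-classes are therefore the sets $W_t=\{t\}\times\nabla t$, and $W/\sigma\cong T$.

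Within $W_t$, the pair $(t,e^t)$ is determined by either of $e$ and $e^t$, so $W$ is proper. Further, $W_tW_u=W_{tu}$: if $e\in\Delta(tu)$, then $e\in\Delta t$, $e^t\in\Delta u$ and $(tu,e^{tu})=(t,e^t)(u,(e^t)^u)$. Finally, if $Y$ has an identity, then $(1,1)$ is an identity for $W$; and if $\Delta t=g\dn$, then $(t,g^t)$ is the greatest element of $W_t$.\eop

\section{Actions from families of subsets}\label{families}

Let $S$ be a restriction semigroup, with projections $P$, and let $T$ be a monoid. A {\em $T$-family\/} in $S$ is a family $(A_t)_{t\in T}$ of nonempty subsets of $S$ such that
\begin{enumerate}[(i)]
\item $A_1=P$, and $A_tA_u=A_{tu}$ for all $t,u\in T$;
\item both $a\mapsto a^+$ and $a\mapsto a^*$ are injective on each $A_t$.
\end{enumerate}
The sets are allowed to overlap.

\begin{propo}\label{key}
For any $T$-family in $S$, the relations
\[\alpha_t=\{(a^+,a^*):a\in A_t\}\]
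form an action of $T$ on $P$, and
\[\pi:W(T,P)\longrightarrow S,\qquad (t,a^*)\mapsto a\quad(a\in A_t),\]
is a homomorphism that is injective on projections and has image $\bigcup_t A_t$. If $A_t=m\dn$ for some $m\in S$, then $\alpha_t$ is the Munn map $\theta_m:m^+\dn\longrightarrow m^*\dn$.
\end{propo}

{\bf Proof}. By (ii), $\alpha_t$ is a partial bijection of $P$. By (i), $\alpha_1$ is the identity map on $P$, and $A_t$ is closed under multiplication by projections on either side. So if $a\in A_t$ and $e\leq a^+$, then $ea\in A_t$ and $(ea)^+=e$, whence
\begin{equation}\label{three}
e\in\Delta t\quad\mbox{and}\quad e^t=(ea)^*.
\end{equation}
Moreover $(ea)^*=(eaa^*)^*=(ea)^*a^*\leq a^*$. Thus $\Delta t$ is an ideal and $\alpha_t$ preserves order. Dually, $\nabla t$ is an ideal and $\alpha_t^{-1}$ preserves order.

The composite $\alpha_t\alpha_u$ consists of the pairs $(a^+,b^*)$ with $a\in A_t$, $b\in A_u$ and $a^*=b^+$. For such $a$ and $b$, (\ref{two}) gives $(a^+,b^*)=((ab)^+,(ab)^*)$. But products of this special kind already exhaust $A_tA_u=A_{tu}$, since for arbitrary $a\in A_t$ and $b\in A_u$,
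\[ab=(ab^+)(a^*b),\qquad\mbox{where}\quad(ab^+)^*=a^*b^+=(a^*b)^+.\]
Therefore $\alpha_t\alpha_u=\alpha_{tu}$, and we have an action.

The elements of $W(T,P)$ are the pairs $(t,a^*)$ with $a\in A_t$. By (ii), $\pi$ is well defined, and its image is $\bigcup_tA_t$. For $a\in A_t$ and $b\in A_u$, (\ref{three}) and (\ref{two}) yield
\[(t,a^*)(u,b^*)=(tu,(a^*b^+)^u)=(tu,(a^*b)^*)=(tu,(ab)^*),\]
so $\pi$ preserves products. Since $(1,e)\pi=e$, it is injective on projections, and it sends $(t,a^*)^+=(1,a^+)$ to $a^+$ and $(t,a^*)^*=(1,a^*)$ to $a^*$.

If $A_t=Pm=mP$, then $\Delta t=Pm^+$ and $\nabla t=m^*P$ by (\ref{one}), and (\ref{three}) with $a=m$ says that $\alpha_t=\theta_m$.\eop

\section{Covers and representations}\label{applications}

It remains to choose two families. As before, $P$ is the semilattice of projections of $S$.

\begin{corol}\label{cover}
Any restriction semigroup $S$ has an almost perfect cover $W(S^1,P)$. If $S$ is a monoid, this cover is perfect and monoidal.
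\end{corol}

{\bf Proof}. Take $T=S^1$ and $A_t=Pt=tP$. Then $A_1=P$ and $A_tA_u=PtPu=PPtu=A_{tu}$. Condition (ii) is clear for $t=1$. Otherwise, if $a=et$ with $e\in P$, then $a^+t=et^+t=a$, and dually $ta^*=a$; so (ii) holds. The sets $A_t$ have union $S$, so $\pi$ is onto, and Propositions~\ref{W} and \ref{key} give the cover.

If $S$ is a monoid, then $1\in P$ and $A_t=t\dn$ for every $t\in T=S$. Hence each $\Delta t$ is principal, $W(S,P)$ is a perfect monoid, and $(1,1)\pi=1$.\eop\\

The same argument, with $A_t=P(t\phi)$, applies to any monoid homomorphism $\phi:T\longrightarrow S^1$ for which $S=P(T\phi)$. This produces all the covers of \cite[Corollary 4.2]{J}.

\begin{corol}\label{converse}
If $S$ is almost perfect, then $S\cong W(S/\sigma,P)$. If $S$ is a perfect monoid, then $1\in P$ and the class with greatest element $m$ acts as $\theta_m:m^+\dn\longrightarrow m^*\dn$.
\end{corol}

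{\bf Proof}. Take $T=S/\sigma$, and let $A_t$ be the class $t$ itself. Condition (ii) and the equation $A_tA_u=A_{tu}$ are the definition of almost perfection. If $a\in A_1$, then $a$ and $a^+$ lie in $A_1$ and have the same image under $^+$, so $a=a^+$. Hence $A_1=P$. Each element of $S$ lies in exactly one $A_t$, so the homomorphism $\pi$ of Proposition~\ref{key} is bijective.

A $\sigma$-class with greatest element $m$ equals $m\dn$, so the statement for monoids is the last part of that proposition.\eop\\

This completes the proof of Theorem~\ref{main}. By (\ref{three}), a class $t$ always acts as the union of the maps $\theta_a$, $a\in t$. So also in the semigroup case the action is the one specified in \cite[Theorem 6.1]{J}.

\section{Proper restriction semigroups}\label{proper}

Define a {\em sub-action\/} by weakening the rule $\alpha_t\alpha_u=\alpha_{tu}$ to $\alpha_t\alpha_u\subseteq\alpha_{tu}$, and define $W(T,Y)$ as before. Our argument then proves the Cornock--Gould theorem \cite{CG}, in the one-action form of \cite[Section 9]{J} and \cite{K}. For inverse semigroups that description goes back to Petrich and Reilly \cite{PR}.

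\begin{corol}
Up to isomorphism, the proper restriction semigroups are the semigroups $W(T,Y)$ defined by sub-actions.
\end{corol}

{\bf Proof}. In Proposition~\ref{W}, the inclusion $\alpha_{tu}\subseteq\alpha_t\alpha_u$ was used only to show that $W_{tu}\subseteq W_tW_u$. So a sub-action yields a proper restriction semigroup. In Proposition~\ref{key}, the inclusion $A_{tu}\subseteq A_tA_u$ was used only to show that $\alpha_{tu}\subseteq\alpha_t\alpha_u$. The $\sigma$-classes of any proper restriction semigroup $S$ satisfy (ii), $A_1=P$ and $A_tA_u\subseteq A_{tu}$. They therefore define a sub-action, and $\pi:W(S/\sigma,P)\longrightarrow S$ is an isomorphism as in Corollary~\ref{converse}.\eop

\end{document}
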